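\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ov}{\overline}
\newcommand{\ran}{\mathop{\mathrm{Ran}}\nolimits}
\newcommand{\rank}{\mathop{\mathrm{rank}}\nolimits}
\newcommand{\spn}{\mathop{\mathrm{span}}\nolimits}
\newcommand{\res}{\mathop{\mathrm{Res}}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\def\beginpf{\medskip\noindent {\bf Proof.} \;}

\title[Finite-rank commutators and Kato's conjecture]
{Finite-rank commutators $[f(P),g(Q)]$\\ and Kato's conjecture}
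\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all bounded functions $f$, $g$ for which the commutator $[f(P),g(Q)]$ has finite nonzero rank. It follows that Kato's conjecture on positive commutators, which is false in general, holds in every finite rank.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $Q$ and $P$ be the position and momentum operators on $L^2(\R)$. The question of when $i[f(P),g(Q)]$ is a positive operator goes back to J.~S.~Howland \cite{how}. In \cite{kato} T.~Kato constructed a class of bounded functions $f$, $g$ with this property, solved the problem for commutators of rank one, and suggested that his class accounts for all nonzero positive commutators. R.~L.~Frank and P.~Ivanisvili \cite{fi} have recently found a counterexample. We prove in Theorem~\ref{kato} that the conjecture is true whenever the commutator has finite rank. This is deduced from Theorem~\ref{main}, which lists all nonzero finite-rank commutators, positive or not, in every dimension.

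\subsection{Definitions.} Let $f,g\in L^\infty(\R^d)$ be complex-valued. We write $g(Q)$ for multiplication by $g$ on $L^2(\R^d)$ and put $f(P)=\F^{-1}f(Q)\F$, where $(\F u)(p)=(2\pi)^{-d/2}\int e^{-ip\cdot x}u(x)\,dx$. Our object is the operator
$$
C(f,g)=i\bigl(f(P)g(Q)-g(Q)f(P)\bigr).
$$
Functions that agree almost everywhere are identified. A step function is a piecewise constant function on $\R$ with finitely many jumps. The degree of a rational function is the number of its poles on the Riemann sphere, counted with multiplicity.

\medskip

For $r>0$, the Kato class $K_r$ consists of the bounded real functions on $\R$ that extend analytically to the strip $|\Im z|<r$ and satisfy $\Im f(z)\cdot\Im z\ge0$ there. Equivalently \cite{kato}, these are the functions
$$
f(x)=\mathrm{const}+\int_\R\tanh\frac{\pi(x-s)}{2r}\,d\mu(s),
$$
where $\mu$ is a finite nonnegative measure. Kato proved that $C(f,g)\ge0$ if $f\in K_r$, $g\in K_{r'}$ and $rr'=\pi/2$. His conjecture, stated explicitly by I.~Herbst and T.~L.~Kriete \cite{hk}, is the converse: if $f,g$ are real, $C(f,g)\ge0$ and $C(f,g)\neq0$, then $(f,g)$ or $(-f,-g)$ belongs to $K_r\times K_{r'}$ for some $r,r'$ with $rr'=\pi/2$.

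It is shown in \cite{hk} that $f$ and $g$ are then monotone and continuous, and R.~Froese and I.~Herbst \cite{fh} related the problem to Loewner's theorem. Partial results on the finite-rank case can be found in \cite{hk} and in the work cited in the introduction of \cite{fi}. As far as we know, this case has remained open.

Without positivity there is an older source of finite-rank commutators. If $f(p)=\mathrm{sign}\,p$, then $C(f,g)$ splits into two Hankel operators, and by Kronecker's theorem \cite{peller} its rank is finite exactly when $g$ is rational. The pairs with $C(f,g)=0$ are treated in \cite{yl} and will not concern us.

\subsection{The main results.}\label{statement}
\begin{Thm}\label{main}
Let $f,g\in L^\infty(\R^d)$. The operator $C(f,g)$ has finite nonzero rank if and only if $d=1$, the functions $f$, $g$ are nonconstant, and one of the following holds:
\begin{itemize}
\item[(I)] $f(p)=F(e^{ap})$ and $g(x)=G(e^{bx})$, where $F$, $G$ are rational functions and $a,b\in\C$ satisfy $ab=2\pi$, $\Re a>0$;
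\item[(II)] $f$ is a step function and $g$ is rational;
\item[(III)] $f$ is rational and $g$ is a step function.
\end{itemize}
In case {\rm (I)} the rank is $\deg F\cdot\deg G$, and $a,b$ are real if $f,g$ are real. In the other two cases the rank is the number of jumps of the step function times the degree of the rational function.
\end{Thm}

\begin{Thm}\label{kato}
Let $f,g\in L^\infty(\R)$ be real, and let $N\ge1$. The operator $C(f,g)$ is nonnegative and has rank $N$ if and only if, after a possible change of $(f,g)$ to $(-f,-g)$,
\begin{equation}\label{eq-tanh}
f(p)=A_0+\sum_{j=1}^{m}A_j\tanh\alpha(p-p_j),\qquad
g(x)=B_0+\sum_{k=1}^{n}B_k\tanh\beta(x-x_k).
\end{equation}
Here $mn=N$, the numbers $\alpha,\beta$ and $A_j,B_k$ $(j,k\ge1)$ are positive, $\alpha\beta=\pi/2$, and each of the sets $\{p_j\}$, $\{x_k\}$ consists of distinct real numbers. In particular, Kato's conjecture holds for commutators of finite rank.
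\end{Thm}

Both theorems rest on one observation. If $h$ is the convolution kernel of $f(P)$ and $W$ is the linear span of its translates, then $W$ is invariant under multiplication by $g$ up to the range of the commutator:
\begin{equation}\label{eq-almost}
gW\subset W+\ran C(f,g).
\end{equation}
From \eqref{eq-almost} we derive three lemmas, which together give the necessity part of Theorem~\ref{main}. In each of them $C(f,g)$ is assumed to have finite nonzero rank.

\begin{Lem}\label{lem-atom}
If $g$ is constant on some set of positive measure, then $d=1$ and $f$ is rational.
\end{Lem}
\begin{Lem}\label{lem-noatom}
If $g$ is constant on no set of positive measure, then $d=1$ and $g$ is a rational function either of $x$ or of $e^{bx}$, where $\Re b>0$.
\end{Lem}
\begin{Lem}\label{lem-match}
Let $d=1$.
\begin{itemize}
\item[(1)] If $f$ is rational, then $g$ is a step function.
\item[(2)] If $f$ and $g$ are rational functions of $e^{ap}$ and $e^{b'x}$, respectively, where $\Re a>0$ and $\Re b'>0$, then they have a representation of the form {\rm (I)}.
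\end{itemize}
\end{Lem}

Section~\ref{prelim} computes the commutators (I)--(III) and recalls what we need about function fields. Inclusion \eqref{eq-almost} is established in Section~\ref{range}. The three lemmas and Theorem~\ref{main} are proved in Section~\ref{proof}, and Theorem~\ref{kato} in Section~\ref{positive}.

\subsection{Almost invariant subspaces.} We borrow the scheme of the proof from R.~V.~Bessonov's description of finite-rank truncated Toeplitz operators \cite{bes}. He shows that the range of such an operator, realized in $L^2$ of a Clark measure, is invariant under multiplication by $z$ up to one dimension. The eigenvectors modulo this defect are Cauchy kernels, unless an atom of the measure interferes. In our setting $g$ plays the role of $z$, the translates of $h$ are the eigenvectors modulo the defect, and the atoms are the level sets of $g$ of positive measure.

Unlike in \cite{bes}, the subspace $W$ has infinite dimension and the multiplier $g$ is itself unknown. To find $g$, we use the fact that $W$ is almost invariant under all translates of $g$ at once. The principle that a commuting family which almost preserves a subspace lives on an algebraic curve is familiar from the Burchnall--Chaundy--Krichever theory; see \cite{sw}. Proposition~\ref{prp-field} is a measurable form of Weierstrass's theorem on functions with an algebraic addition law. The end of the proof of Lemma~\ref{lem-atom} is the usual argument for the Levi-Civita functional equation. No smoothness of $f$ or $g$ is required at any stage.

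\subsection{Notations.}
\begin{itemize}
\item[] $L^0$ is the algebra of measurable complex functions on $\R^d$;
\item[] $\I_S$ is the indicator of a set $S$;
\item[] $(\tau_tu)(x)=u(x-t)$; a period of $u$ is a vector $t\ne0$ with $\tau_tu=u$;
\item[] $\C(u)$ is the field of rational functions of $u$;
\item[] $\ran A$ is the range of an operator $A$;
\item[] $u\otimes v$ is the operator $w\mapsto(w,v)u$.
\end{itemize}
An exponential polynomial is a finite linear combination of the functions $t^ke^{\lambda t}$, $\lambda\in\C$. With local convergence in measure, $L^0$ is a Hausdorff topological vector space. Hence its finite-dimensional subspaces are closed under convergence almost everywhere.

\section{Preliminaries}\label{prelim}
\noindent Here we prove the sufficiency part of Theorem~\ref{main} and describe translation invariant function fields in $L^0$.

\subsection{The Fourier symmetry.} Put $g^\flat(x)=-g(-x)$. Since $\F f(P)\F^{-1}=f(Q)$ and $\F g(Q)\F^{-1}=g(-P)$, we have
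\begin{equation}\label{eq-sym}
\F\,C(f,g)\,\F^{-1}=C(g^\flat,f).
\end{equation}
This allows us to exchange the roles of $f$ and $g$.

\subsection{The kernel.} Let $h$ be the tempered distribution $h(t)=(2\pi)^{-d}\int e^{ip\cdot t}f(p)\,dp$, so that $f(P)u=h*u$. For $\Phi\in C_c^\infty(\R^{2d})$ set
$$
m_\Phi(t)=\int g(y)\Phi(y+t,y)\,dy-\int g(x)\Phi(x,x-t)\,dx .
$$
The map $\Phi\mapsto m_\Phi$ is continuous from $C_c^\infty(\R^{2d})$ to $C_c^\infty(\R^d)$. The Schwartz kernel $c$ of $C(f,g)$ is given by
\begin{equation}\label{eq-schwartz}
\langle c,\Phi\rangle=i\langle h,m_\Phi\rangle .
\end{equation}
Indeed, for $\Phi(x,y)=v(x)u(y)$ this follows from the Plancherel theorem, and such products span a dense subspace.

Suppose that $d=1$, $f$ has bounded variation, and $g$ is smooth. Put $J(t)=\int e^{ipt}\,df(p)$. Then $th(t)=\frac{i}{2\pi}J(t)$, and $m_\Phi(t)=\int(g(y)-g(y+t))\Phi(y+t,y)\,dy$ is divisible by $t$. Thus \eqref{eq-schwartz} turns into the well-known formula (cf.\ \cite{kato})
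\begin{equation}\label{eq-kato}
c(x,y)=\frac1{2\pi}\,L_g(x,y)\,J(x-y),\qquad L_g(x,y)=\frac{g(x)-g(y)}{x-y}.
\end{equation}

\subsection{Rational functions of an exponential.}\label{exp} Let $f(p)=F(e^{ap})$ be bounded on $\R$, where $F$ is rational and nonconstant and $\Re a>0$. Put $b=2\pi/a$; then $\Re b>0$. The function $F$ is finite at $0$ and $\infty$. The function $f$ is meromorphic in $\C$, has no real poles, and satisfies $f(p+ib)=f(p)$. Its poles $\zeta$ in the strip $0<\Im p<\Re b$ correspond one-to-one to the poles of $F$, with the same orders $n_\zeta$. Define
\begin{equation}\label{eq-rho}
\rho(t)=\sum_\zeta\res_{p=\zeta}f(p)e^{ipt}=\sum_\zeta q_\zeta(t)e^{i\zeta t},
\end{equation}
where $q_\zeta$ is a polynomial of degree $n_\zeta-1$.

\begin{Prop}\label{prp-h}
For real $t\ne0$ we have
\begin{equation}\label{eq-h}
J(t)=\frac{2\pi t\,\rho(t)}{1-e^{-bt}},\qquad h(t)=\frac{i\rho(t)}{1-e^{-bt}}.
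\end{equation}
Moreover, $\rho(iak)=-F^{(k)}(0)/(a\,k!)$ for every integer $k\ge1$.
\end{Prop}
\beginpf The derivative $f'$ decays exponentially at both ends of the strip. Integration of $f'(p)e^{ipt}$ over the boundary of the strip gives
$$
(1-e^{-bt})J(t)=2\pi i\sum_\zeta\res_{p=\zeta}f'(p)e^{ipt}=2\pi t\rho(t),
$$
which is \eqref{eq-h}. The substitution $z=e^{ap}$ shows that $a\rho(iak)$ is the sum of the residues of $F(z)z^{-k-1}$ at the poles of $F$. This function is $O(z^{-2})$ at infinity, so the sum equals minus its residue at the origin. \qed

\medskip

If, in addition, $g(x)=G(e^{bx})$ with $G$ rational, then \eqref{eq-kato} and \eqref{eq-h} yield
\begin{equation}\label{eq-model}
c(x,y)=(g(x)-g(y))\frac{\rho(x-y)}{1-e^{-b(x-y)}}=\rho(x-y)\,e^{bx}\,L_G(e^{bx},e^{by}).
\end{equation}
For example, let $f(p)=\tanh\alpha(p-p_0)$ and $g(x)=\tanh\beta(x-x_0)$, where $\alpha,\beta>0$, $\alpha\beta=\pi/2$ and $p_0,x_0\in\R$. Then $a=2\alpha$, $b=2\beta$, $\rho(t)=\alpha^{-1}e^{ip_0t-\beta t}$, and we recover Kato's commutator of rank one:
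\begin{equation}\label{eq-one}
C(f,g)=\frac\beta\pi\,v\otimes v,\qquad v(x)=\frac{e^{ip_0x}}{\cosh\beta(x-x_0)}.
\end{equation}

\subsection{The ranks.} Let us say that a function of two variables has separation rank $N$ if it equals $\sum_1^N\phi_j(x)\psi_j(y)$, where each of the families $\{\phi_j\}$, $\{\psi_j\}$ is linearly independent. A bounded operator with a continuous kernel of this form maps $C_c^\infty$ onto $\spn\{\phi_j\}$, and therefore has rank $N$.

\begin{Prop}\label{prp-rank}
In cases {\rm (I)--(III)} the rank of $C(f,g)$ is as stated in Theorem~\ref{main}.
\end{Prop}
\beginpf Let $G$ be rational and finite at infinity. The divided difference of $(X-z_0)^{-k}$ equals $-\sum_{j=1}^{k}(X-z_0)^{-j}(Y-z_0)^{j-k-1}$. Hence, with respect to the partial fractions in $X$ and in $Y$, the kernel $L_G(X,Y)$ has a block diagonal matrix. Its blocks are anti-triangular, with nonzero entries on the anti-diagonal. So $L_G$ has separation rank $\deg G$. In the same way, using the functions $x^ke^{i\zeta x}$ and $y^ke^{-i\zeta y}$ with $0\le k<n_\zeta$, we find that $\rho(x-y)$ has separation rank $\deg F$.

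The numbers $i\zeta$ are distinct modulo $b\Z$, and the functions $x^ke^{\lambda x}$ with distinct pairs $(k,\lambda)$ are linearly independent. After clearing denominators, this shows that
\begin{equation}\label{eq-indep}
\mbox{the functions $x^ke^{i\zeta x}$ are linearly independent over $\C(e^{bx})$.}
\end{equation}
The same is true of the functions $y^ke^{-i\zeta y}$ over $\C(e^{by})$. Therefore the kernel \eqref{eq-model} has separation rank $\deg F\cdot\deg G$.

In case (II), let $f$ have jumps $s_j\ne0$ at the points $p_1,\ldots,p_m$. By \eqref{eq-kato},
\begin{equation}\label{eq-step}
c(x,y)=\frac1{2\pi}\,L_g(x,y)\sum_{j=1}^ms_je^{ip_j(x-y)}.
\end{equation}
Distinct exponentials are linearly independent over $\C(x)$, so the rank is $m\deg g$. Case (III) reduces to case (II) by \eqref{eq-sym}. \qed

\subsection{Function fields.} We use the following classical facts; see, e.g., \cite{fk}. A finite extension of $\C(z)$ is isomorphic over $\C$ to the field of meromorphic functions on a compact connected Riemann surface. Its automorphisms over $\C$ are induced by conformal automorphisms of the surface. These form a finite group if the genus is at least two. For a torus, the translations form a normal subgroup of finite index.

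Note also that the group $\R^d$ is divisible. Hence every homomorphism from $\R^d$ to a finite group is trivial, and so is every action of $\R^d$ on a finite set.

\begin{Prop}\label{prp-field}
Let $g\in L^0$ have no periods. Suppose that $\A\subset L^0$ is a translation invariant field which contains $g$ and the constants and is a finite extension of $\C(g)$. Then $g=\Gamma\circ\ell$, where $\ell:\R^d\to\C$ is real-linear and $\Gamma(z)$ is a rational function of $z$, a rational function of $e^z$, or an elliptic function.
\end{Prop}
\beginpf The function $g$ is nonconstant, hence transcendental over $\C$. The group $\R^d$ acts on $\A$ by automorphisms over $\C$, and the action is faithful since $g$ has no periods. So the genus of $\A$ is $0$ or $1$. In both cases we shall find a discrete subgroup $\Lambda\subset\C$ and a measurable map $\xi:\R^d\to\C/\Lambda$ with two properties. First, $g$ is the composition of $\xi$ with a function of one of the three stated types. Second, for each $t$ there is $\omega(t)\in\C/\Lambda$ such that
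\begin{equation}\label{eq-cauchy}
\xi(x+t)=\xi(x)+\omega(t)\quad\mbox{for almost all }x.
\end{equation}

{\it Genus zero.} Here $\A=\C(w)$ and $w(\cdot+t)=M_t(w)$, where $t\mapsto M_t$ is an injective homomorphism into the M\"obius group. Fix $t_0\neq0$. Every $M_t$ permutes the fixed points of $M_{t_0}$, and therefore fixes each of them. If there are two fixed points, we change the generator $w$ so that they are $0$ and $\infty$. Then all $M_t$ are multiplications by constants, and we take $\xi=\log w$, $\Lambda=2\pi i\Z$. If there is one fixed point, we may assume that $M_{t_0}(z)=z+1$. Then all $M_t$ are translations, since they commute with $M_{t_0}$, and we take $\xi=w$, $\Lambda=\{0\}$.

{\it Genus one.} Here $\A$ is isomorphic to the field of elliptic functions for a lattice $\Lambda$. Let $u,v\in\A$ correspond to $\wp,\wp'$. They satisfy the Weierstrass equation almost everywhere, so $u=\wp\circ\xi$ and $v=\wp'\circ\xi$ for a measurable map $\xi:\R^d\to\C/\Lambda$. Each element of $\A$ is a rational expression in $u,v$, so it is the composition of $\xi$ with the corresponding elliptic function. By divisibility, $\R^d$ acts through translations of the torus. Applying this to $u$ and $v$, we get \eqref{eq-cauchy}.

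By \eqref{eq-cauchy}, $\omega$ is a homomorphism. It is continuous, because translations are continuous with respect to local convergence in measure. Hence $\omega$ lifts to a real-linear map $\ell:\R^d\to\C$. The measurable map $\xi-\omega$ is invariant under all translations, so it is constant almost everywhere. We absorb this constant in $\Gamma$. \qed

\section{The range of a finite-rank commutator}\label{range}
\noindent In this section and in the proofs of Lemmas~\ref{lem-atom}--\ref{lem-match}, the operator $C=C(f,g)$ has finite nonzero rank, and $E=\ran C$. Its kernel is $c(x,y)=\sum_j\phi_j(x)\psi_j(y)$, where $\{\phi_j\}$ is a basis of $E$ and $\psi_j\in L^2$.

\begin{Prop}\label{prp-main}
Outside the origin, $h$ is a continuous function. Regard its translates $h_y=\tau_yh$ as elements of $L^0$, and put $W=\spn\{h_y,\;y\in\R^d\}$. Then
\begin{itemize}
\item[(1)] for every $y\in\R^d$ there is a number $\gamma(y)$, equal to $g(y)$ for almost all $y$, such that $(g-\gamma(y))h_y\in E$; in particular, $gW\subset W+E$;
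\item[(2)] the functions $h_y$, $y\in\R^d$, are linearly independent;
\item[(3)] the space $\I_SW$ has infinite dimension for every set $S$ of positive measure.
\end{itemize}
\end{Prop}

\noindent We begin with two auxiliary facts.

\begin{Lem}\label{lem-period}
Neither $f$ nor $g$ has a period in $\R^d$.
\end{Lem}
\beginpf If $t$ is a period of $g$, then $\tau_t$ commutes with $C$, so the finite-dimensional space $E$ contains an eigenvector of $\tau_t$. The modulus of this eigenvector is a nonzero periodic function in $L^2$, which is impossible. For $f$ use \eqref{eq-sym}. \qed

\begin{Lem}\label{lem-kernel}
The distribution $h$ is a continuous function on $\R^d\setminus\{0\}$, and
\begin{equation}\label{eq-kernel}
c(x,y)=i(g(y)-g(x))h(x-y)\quad\mbox{almost everywhere.}
\end{equation}
The functions $\tau_tg-g$ and $\tau_tf-f$ belong to $L^1$ for every $t\in\R^d$.
\end{Lem}
\beginpf For $u\in C_c^\infty(\R^d)$ put
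$$
\mu_u(t)=\int(g(y)-g(y+t))u(y)\,dy,\qquad \nu_u(t)=\int c(y+t,y)u(y)\,dy .
$$
The function $\mu_u$ is smooth, and $\nu_u$ is continuous because $\phi_j,\psi_j\in L^2$. Taking $\Phi(x,y)=\eta(x-y)u(y)$ with $\eta\in C_c^\infty$ in \eqref{eq-schwartz}, we get the equality of distributions $i\mu_uh=\nu_u$. By Lemma~\ref{lem-period}, for each $t\ne0$ there is $u$ with $\mu_u(t)\ne0$. Hence $h$ is continuous near $t$. Since $u$ is arbitrary in the identity $i\mu_u(t)h(t)=\nu_u(t)$, for each $t\ne0$ we obtain
$$
ih(t)(g(y)-g(y+t))=c(y+t,y)\quad\mbox{for almost all }y.
$$
This gives \eqref{eq-kernel}. The right-hand side is integrable in $y$, and $h$ does not vanish identically outside the origin since $C\ne0$. So the group $\{t:\tau_tg-g\in L^1\}$ contains a nonempty open set, and hence coincides with $\R^d$. For $f$ use \eqref{eq-sym}. \qed

\medskip\noindent{\bf Proof of Proposition~\ref{prp-main}.} \;(1) By \eqref{eq-kernel}, we have $(g-g(y))h_y\in E$ and $|g(y)|\le\|g\|_\infty$ for all $y$ in a set of full measure. Given any other point $y$, choose points $y_k\to y$ in this set so that $g(y_k)$ has a limit $\gamma(y)$. Then $(g-g(y_k))h_{y_k}\to(g-\gamma(y))h_y$ almost everywhere, and the limit lies in $E$.

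(2) Suppose that $\sum c_jh_{y_j}=0$ in $L^0$, where the points $y_j$ are distinct and not all $c_j$ vanish. Then the distribution $\sum c_j\tau_{y_j}h$ has finite support. On the Fourier side this says that $Tf=R$, where $T(p)=\sum c_je^{-ip\cdot y_j}$ and $R$ is a finite sum of characters with polynomial coefficients. For $s\ne0$ we have
$$
T\cdot\tau_sT\cdot(\tau_sf-f)=T\cdot\tau_sR-R\cdot\tau_sT .
$$
The inverse Fourier transform of the left-hand side is continuous by Lemma~\ref{lem-kernel}, and that of the right-hand side has finite support. So both sides vanish. Since $T\ne0$ almost everywhere, $s$ is a period of $f$, contrary to Lemma~\ref{lem-period}.

(3) Suppose that $\I_SW\subset\spn\{u_1,\ldots,u_m\}$, and let $Y$ be a countable dense subset of $\R^d$. Remove from $S$ a null set containing $Y$, so that $h(x-y)=\sum_k v_k(y)u_k(x)$ for all $x\in S$ and $y\in Y$, with suitable numbers $v_k(y)$. Take distinct points $x_0,\ldots,x_m\in S$ and numbers $c_j$, not all zero, such that $\sum_jc_ju_k(x_j)=0$ for each $k$. Then $\sum c_jh(x_j-y)=0$ for $y\in Y$, and by continuity for all $y\notin\{x_j\}$. Thus $\sum c_jh_{-x_j}=0$, contrary to (2). \qed

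\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Proof of Lemma \ref{lem-atom}.} Let the set $S=\{x:g(x)=\lambda\}$ have positive measure. So does its complement, because $g$ is nonconstant. Put $\chi=\I_S$, and let $\sigma$ be the function equal to $0$ on $S$ and to $(g-\lambda)^{-1}$ outside $S$. We use the inclusion $(g-g(y))h_y\in E$. Multiplying it by $\chi$, we get $\chi h_y\in\chi E$ for almost all $y\notin S$. Multiplying it by $\sigma$, we get $(1-\chi)h_y\in\sigma E$ for almost all $y\in S$.

The space $E'=\chi E+\sigma E$ has finite dimension, so the sets
$$
Y_0=\{y:\chi h_y\in E'\},\qquad Y_1=\{y:(1-\chi)h_y\in E'\}
$$
are closed. Their union has full measure, hence equals $\R^d$. Their intersection $Z$ is finite by Proposition~\ref{prp-main}(2), because $h_y\in E'$ for $y\in Z$. Thus $\R^d\setminus Z$ is the disjoint union of the open sets $Y_0\setminus Z$ and $Y_1\setminus Z$. Up to null sets they coincide with $\R^d\setminus S$ and $S$, so both are nonempty. It follows that $d=1$ and that $\chi$ is a nonconstant step function.

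Fix $t\ne0$. Since $t$ is not a period of $\chi$, there is a point $y_0$ such that one of the sets $Y_0\setminus Z$, $Y_1\setminus Z$ contains an open interval $I'\ni y_0$ and the other contains an open interval $I\ni y_0+t$. For $y\in I'$ the restriction $h_y|_I$ belongs to $E'|_I$. So these restrictions span a finite-dimensional space $U$ of continuous functions.

The map $y\mapsto h_y|_I$ is smooth as a map from $I'$ to distributions on $I$, and it takes values in $U$. Hence its derivatives $(-1)^kh^{(k)}(\cdot-y_0)|_I$ all lie in $U$, and so they are linearly dependent. This means that near $t$ the function $h$ satisfies a nontrivial linear differential equation with constant coefficients.

Thus $h$ is locally an exponential polynomial outside the origin. By analytic continuation, it is an exponential polynomial on each of the two half-lines. Choose a polynomial $q\neq0$ such that $q(-i\,d/dt)$ annihilates both of them. Then the distribution $q(-i\,d/dt)h$ is supported at the origin, and so $qf$ is a polynomial. \qed

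\subsection{Proof of Lemma \ref{lem-noatom}.} For each polynomial $q\ne0$, the function $q(g)$ is nonzero almost everywhere. Hence $L^0$ contains the field $\K=\C(g)$ and is a vector space over it. By Proposition~\ref{prp-main}(1),
$$
h_y\in\frac{1}{g-\gamma(y)}\,E\subset\K E\qquad\mbox{for all }y,
$$
where $\K E$ denotes the span of $E$ over $\K$. So $\K W$ has finite dimension over $\K$. Let $\A$ be the subalgebra of $L^0$ generated by $\K$ and all translates of $g$.

\medskip

{\it Step 1. The dimension of $\A$ over $\K$ is finite.} Call a complex subspace of $W$ large if its codimension in $W$ is finite. Choose a large subspace $W_0$ for which $V=\K W_0$ has the least possible dimension over $\K$. Then $\K W'=V$ for every large $W'\subset W_0$.

Take $t\in\R^d$. Since $W$ is translation invariant, we have $(\tau_tg)W\subset W+\tau_tE$. The space $W_0$ has finite codimension in $W+\tau_tE$, so
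$$
W'=\{w\in W_0:\;(\tau_tg)w\in W_0\}
$$
is large. Therefore $(\tau_tg)V=\K(\tau_tg)W'\subset\K W_0=V$.

Thus $\A$ acts on $V$ by $\K$-linear maps. If $u\in\A$ and $uV=0$, then all functions in $W_0$ vanish on $S=\{u\ne0\}$, so $\I_SW$ has finite dimension. By Proposition~\ref{prp-main}(3), $u=0$. Hence the action is faithful, and $\dim_\K\A\le(\dim_\K V)^2$.

\medskip

{\it Step 2. The algebra $\A$ is a translation invariant field.} In a finite-dimensional commutative algebra over a field, every element that is not a zero divisor is invertible. This applies to $q(\tau_tg)$ for each polynomial $q\ne0$. So $\A$ is the algebra generated by all the fields $\C(\tau_tg)$, and hence it is translation invariant.

Having no nonzero nilpotent elements, $\A$ is a finite product of fields. In particular, its set of idempotents is finite. The divisible group $\R^d$ acts on this set trivially. A translation invariant measurable function is constant, so the only idempotents are $0$ and $1$. Therefore $\A$ is a field.

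\medskip

{\it Step 3.} By Lemma~\ref{lem-period} and Proposition~\ref{prp-field}, we have $g=\Gamma\circ\ell$, where $\Gamma$ is meromorphic in $\C$. The map $\ell$ is injective because $g$ has no periods, so $d\le2$. If $d=2$, then $\ell$ is onto, and $\Gamma$ is bounded on $\C$. Then $g$ is constant by Liouville's theorem, which is false. Hence $d=1$ and $g(x)=\Gamma(bx)$ for some $b\ne0$.

Suppose that $\Gamma$ is elliptic. Since $g$ is bounded, $\Gamma$ has no poles on the closure of the image of $b\R$ in the torus, so $g$ is uniformly almost periodic. By Lemma~\ref{lem-kernel}, the almost periodic function $\tau_1g-g$ is integrable, hence zero. This contradicts Lemma~\ref{lem-period}.

So $g$ is a rational function of $x$ or of $e^{bx}$. In the second case $\Re b\ne0$, again by Lemma~\ref{lem-period}. Replacing $b$ by $-b$ if necessary, we get $\Re b>0$. \qed

\subsection{Proof of Lemma \ref{lem-match}.} (1) Expand the bounded nonconstant rational function $f$ in partial fractions. We see that $h=h^+$ on $(0,\infty)$ and $h=h^-$ on $(-\infty,0)$, where $h^\pm$ are exponential polynomials, not both zero. The exponents of $h^+$ have negative real parts, and those of $h^-$ have positive real parts. So $k=h^+-h^-$ is a nonzero exponential polynomial.

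Let $U$ be the finite-dimensional span of the translates of $h^-$. Since $h_y=\tau_yh^-+\I_{(y,\infty)}\tau_yk$, Proposition~\ref{prp-main}(1) shows that the functions
$$
u_y=(g-\gamma(y))\cdot\I_{(y,\infty)}\cdot\tau_yk,\qquad y\in\R,
$$
all lie in the space $E+U+gU$. Let $N$ be its dimension.

Suppose that the support of the distribution $g'$ has more than $N$ points. Then there are $y_1<\ldots<y_{N+2}$ such that $g$ is nonconstant on each interval $(y_j,y_{j+1})$. On this interval $u_{y_j}$ is not the zero function, because the zeros of $k$ are isolated, while $u_{y_l}$ vanishes there for all $l>j$. Hence $u_{y_1},\ldots,u_{y_{N+1}}$ are linearly independent, a contradiction. So $g'$ has finite support, and $g$ is a step function.

\medskip

(2) Let $f(p)=F(e^{ap})$ and $g(x)=G(e^{b'x})$. Put $D=\{k\ge1:F^{(k)}(0)\ne0\}$, and let $m$ be the greatest common divisor of $D$. Then $F$ is a rational function of $z^m$. Replacing $a$ by $ma$, we may assume that $m=1$. Put $b=2\pi/a$. By Proposition~\ref{prp-h}, the function $h$ extends meromorphically to $\C$ and has a pole at $iak$ for every $k\in D$.

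We claim that $g(x+t_0)\equiv g(x)$ for every pole $t_0$ of $h$. For almost all real $y$, the restriction to $\R$ of the meromorphic function
$$
x\mapsto(g(x)-g(y))h(x-y)
$$
belongs to $E$. These functions therefore span a space of finite dimension, and all their poles lie in one countable set. So for almost all $y$ the displayed function is regular at $x=y+t_0$, which forces $g(y+t_0)=g(y)$. The claim follows by the uniqueness theorem.

Since $m=1$, we conclude that $g(x+ia)\equiv g(x)$. Hence $g(x)=\tilde G(e^{bx})$, where $\tilde G$ is meromorphic in $\C\setminus\{0\}$. Also, $G(e^{iab'}z)\equiv G(z)$. A nonconstant rational function takes each value finitely many times, so $e^{iab'}$ is a root of unity. Thus $b'=sb$ with $s$ real, and $s>0$ because $\Re b$ and $\Re b'$ are positive. Now $|e^{b'x}|=|e^{bx}|^s$ for all $x\in\C$, so $\tilde G$ has the limits $G(0)$ and $G(\infty)$ at $0$ and $\infty$. Therefore $\tilde G$ is rational. \qed

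\subsection{End of the proof.} Sufficiency and the values of the rank are given by Proposition~\ref{prp-rank}. Conversely, let $C(f,g)$ have finite nonzero rank. Then $f$ and $g$ are nonconstant, and $d=1$ by Lemmas~\ref{lem-atom} and \ref{lem-noatom}. In view of \eqref{eq-sym}, the three lemmas also hold with $f$ and $g$ interchanged.

If $f$ or $g$ is rational, Lemma~\ref{lem-match}(1) gives case (III) or (II). Suppose that neither is rational. By Lemma~\ref{lem-atom}, neither is constant on a set of positive measure. By Lemma~\ref{lem-noatom}, both are rational functions of exponentials. Lemma~\ref{lem-match}(2) then gives case (I).

Finally, let $g(x)=G(e^{bx})$ in case (I) be real on $\R$. Then $g$ is invariant under the shift by the complex conjugate of $2\pi i/b$, that is, $G(e^{-2\pi ib/\bar b}z)\equiv G(z)$. As above, $e^{-2\pi ib/\bar b}$ is a root of unity, so $b/\bar b$ is real. Since $\Re b>0$, both $b$ and $a=2\pi/b$ are positive. \qed

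\section{Proof of Theorem \ref{kato}}\label{positive}
Let $f,g$ be given by \eqref{eq-tanh}. By \eqref{eq-one} and bilinearity,
\begin{equation}\label{eq-sum}
C(f,g)=\frac\beta\pi\sum_{j=1}^m\sum_{k=1}^nA_jB_k\,v_{jk}\otimes v_{jk},\qquad v_{jk}(x)=\frac{e^{ip_jx}}{\cosh\beta(x-x_k)}.
\end{equation}
So $C(f,g)\ge0$. The pair is of type (I) with $a=2\alpha$, $b=2\beta$, $\deg F=m$ and $\deg G=n$, so the rank is $mn$. Moreover, $f\in K_r$ and $g\in K_{r'}$ for $r=\pi/(2\alpha)$ and $r'=\pi/(2\beta)$, and $rr'=\pi/2$.

\medskip

Conversely, let $C=C(f,g)$ be nonnegative and of finite nonzero rank. We go through the cases of Theorem~\ref{main}.

In case (II), formula \eqref{eq-step} gives $c(x,x)=\frac1{2\pi}g'(x)\sum s_j$. A bounded rational function has equal limits at $\pm\infty$, so the trace $\int c(x,x)\,dx$ of $C$ is zero. This is impossible for a nonzero nonnegative operator. Case (III) is excluded in the same way by \eqref{eq-sym}.

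So we are in case (I) with $a,b>0$. Write \eqref{eq-model} as
$$
c(x,y)=\kappa(x-y)\cdot e^{b(x+y)/2}L_G(e^{bx},e^{by}),\qquad
\kappa(t)=e^{bt/2}\rho(t)=\frac{\sinh(bt/2)}{\pi t}J(t).
$$
Since $f$ and $g$ are real, both factors are Hermitian kernels. Their separation ranks are $\deg F$ and $\deg G$. We diagonalize them:
$$
\kappa(x-y)=\sum_j\varepsilon_ju_j(x)\ov{u_j(y)},\qquad
e^{b(x+y)/2}L_G(e^{bx},e^{by})=\sum_k\delta_kw_k(x)\ov{w_k(y)},
$$
where $\varepsilon_j,\delta_k\in\{1,-1\}$ and each of the families $\{u_j\}$, $\{w_k\}$ is linearly independent. The functions $e^{-bx/2}u_j$ lie in the span of the $x^ke^{i\zeta x}$, and the functions $e^{-bx/2}w_k$ lie in $\C(e^{bx})$. By \eqref{eq-indep}, the products $u_jw_k$ are linearly independent. They form a basis of $\ran C$, and
$$
C=\sum_{j,k}\varepsilon_j\delta_k\,(u_jw_k)\otimes(u_jw_k).
$$
Since $C\ge0$, we have $\varepsilon_j\delta_k=1$ for all $j,k$. In particular, all $\varepsilon_j$ are equal to one sign $\varepsilon$, and $\varepsilon\kappa$ is a positive definite function.

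By \eqref{eq-rho}, $\kappa(t)=\sum q_\zeta(t)e^{i(\zeta-ib/2)t}$. A positive definite function is bounded on $\R$. Hence the numbers $p_\zeta=\zeta-ib/2$ are real and the polynomials $q_\zeta$ are constants. By Bochner's theorem, $\varepsilon q_\zeta>0$. Thus the poles of $f$ in the strip $0<\Im p<b$ are simple, are located at the points $p_\zeta+ib/2$, and have residues $q_\zeta$.

Put $\alpha=a/2$ and $\beta=b/2$, so that $\alpha\beta=\pi/2$. The only pole of $\tanh\alpha(p-p_\zeta)$ in this strip is $p_\zeta+ib/2$, with residue $1/\alpha$. Therefore
$$
f(p)-\sum_\zeta\alpha q_\zeta\tanh\alpha(p-p_\zeta)
$$
is a rational function of $e^{ap}$ without poles on the Riemann sphere, that is, a constant. So $\varepsilon f$ has the form required in \eqref{eq-tanh}.

By \eqref{eq-sym}, the same argument applies to the pair $(g^\flat,f)$, with $a$ and $b$ interchanged. It shows that $\varepsilon'g^\flat$, and hence $\varepsilon'g$, has the form required in \eqref{eq-tanh} for some sign $\varepsilon'$. Now \eqref{eq-sum} gives $\varepsilon\varepsilon'C\ge0$. Since $C\ge0$ and $C\ne0$, we get $\varepsilon=\varepsilon'$. The equality $N=mn$ follows from the first part of the proof. \qed

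\end{document}
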